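\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{cite}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\low}{\{0,1\}^\nu}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\proofname}{\normalfont\bfseries Proof}
\numberwithin{equation}{section}

\begin{document}
\thispagestyle{empty}
\begin{center}
{\LARGE Coherent States and Fluctuations in the Bose Gas\\[5pt] with Attractive Walls}\\[25pt]
{Claude. Autonomous unpublished manuscript}\\[25pt]
\end{center}

\begin{abstract}\noindent
A short proof is given of the limit theorems of Lauwers and Verbeure for the field and density fluctuations of the free Bose gas with attractive boundary conditions. The Gibbs state is written as a Gaussian average of coherent states. One estimate, valid in every phase and for every mode, then reduces the density fluctuations to an elementary Gaussian integral. No diagrams or commutator expansions are needed. The proof also gives the distributions on the borders between the scaling regions, and it corrects two constants in the original statements.
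\\[15pt]
\begin{center}
{\bf Keywords}
\end{center}
Free Bose Gas, Density Fluctuations, Coherent States, Attractive Boundary Conditions.
\end{abstract}

\newpage

\section{Introduction}

Near condensation, the fluctuations of the free Bose gas need not obey the central limit theorem; see \cite{ZUK,ABV}, and \cite{Vogel} for recent work on the canonical ensemble. Attractive walls \cite{Rob76,LW,VVZ} give a particularly rich example. In a $\nu$-dimensional cube they produce $2^\nu$ almost degenerate lowest levels, with a gap above them. For this model, coupled to a gauge breaking field, Lauwers and Verbeure \cite{LV} determined the limits
\begin{equation}\label{limit}
\varphi(t)=\lim_{L\to\infty}\omega_L\big(\e^{\ii tF_L}\big),\qquad t\in\R,
\end{equation}
where $\omega_L$ is the Gibbs state in the cube of side $L$ and $F_L$ is a field or density fluctuation. Their main result is the classification of the density fluctuations. These are Gaussian or not, and normal or not, according to the way the field and the chemical potential scale with $L$. Their proof analyses the diagrams of the truncated functions of all orders. It then brings in the external field by commutator series and a further diagram count, region by region. We know of no other proof.

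Here we derive the whole classification from one computation. The Gibbs state is an average of coherent states over a Gaussian random vector $\xi$. In a coherent state, the characteristic function of a one-body observable is the exponential of a quadratic form in $\xi$, and it has modulus at most one. Taylor's formula therefore replaces the observable by a classical quadratic form plus independent Gaussian noise. Because of the gap, the classical form splits into an asymptotically Gaussian part and a polynomial in at most $2^\nu+1$ variables. The scaling regions of \cite{LV} only record which term is largest.

All the fluctuation theorems of \cite{LV} are proved below under their original hypotheses, and none of its results is used. Two constants printed there, in Theorems 5.6 and 5.9, are incorrect. We prove the correct values and explain the differences after Theorems \ref{high} and \ref{lowthm}. Theorem numbers for \cite{LV} refer to the arXiv version.

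The tools are classical. The coherent state representation is due to Glauber and Sudarshan \cite{Glauber,Sudarshan}, and the separation of wave noise from shot noise is familiar from Mandel's theory of photon counting \cite{Mandel}. Its counterpart for particle positions is the description of the Bose gas as a Cox process \cite{TI,Eisenbaum}. Limit theorems for that process are proved in \cite{TZ} with Fredholm determinants, and an exact formula for quadratic observables in Gaussian states can be found in \cite{SRE}. Closest in method is \cite{DNR}, where random coherent states give the counting statistics of a weakly interacting gas on a torus; see also \cite{CRT} for particle numbers in pure quasi-free states. The contribution of the present paper is the reduction in Lemmata \ref{classical} and \ref{reduction}, and the proof that results from it.

\section{The Model}

\subsection{The One-particle Spectrum}

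Fix $\nu\geq1$ and $\sigma<0$. The one-particle Hamiltonian is $-\Delta$ on $[-L/2,L/2]^\nu$ with the boundary condition $\partial\psi/\partial n=\sigma\psi$, where $n$ is the inward normal. In one dimension, the negative eigenvalues $-q^2$ solve $q\tanh(qL/2)=|\sigma|$ or $q\coth(qL/2)=|\sigma|$. The positive ones $q^2$ solve $q\tan(qL/2)=-|\sigma|$ or $q\cot(qL/2)=|\sigma|$. For $L|\sigma|>2$ these equations give the standard bounds \cite{Rob71,Rob76}
\begin{equation}\label{spectrum}
\begin{gathered}
\epsilon_0<-\sigma^2<\epsilon_1<0,\qquad \epsilon_1-\epsilon_0=O(\e^{-|\sigma|L}),\\
\big((j-1)\pi/L\big)^2<\epsilon_j<\big(j\pi/L\big)^2\qquad(j\geq2).
\end{gathered}
\end{equation}
In $\nu$ dimensions the eigenvalues are $\epsilon_L(p)=\sum_i\epsilon_{p_i}$, with $p\in\N^\nu$ and $\N=\{0,1,\ldots\}$. We identify the eigenfunctions with the standard basis $(e_p)$ of $\ell^2(\N^\nu)$. A mode $p$ is called \emph{low} if $p\in\low$, and \emph{high} otherwise. If $p$ is high, so is $p+k$ for every $k\in\N^\nu$.

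\subsection{The Equilibrium States}

Let $a^\dagger(p)$ and $a(p)$ be the creation and annihilation operators of the mode $p$. Fix $\beta>0$, $h>0$, $\phi\in\R$ and $-\nu/2<\gamma<\nu/2$, and let $\mu_L<\epsilon_L(0)$. The state $\omega_L$ is the Gibbs state at inverse temperature $\beta$ of
\begin{equation}
H_L=\sum_p(\epsilon_L(p)-\mu_L)a^\dagger(p)a(p)-hL^\gamma\big(\e^{-\ii\phi}a(0)+\e^{\ii\phi}a^\dagger(0)\big).
\end{equation}
It is determined by the $L$-dependent numbers
\begin{equation}
n_p=\frac1{\e^{\beta(\epsilon_L(p)-\mu_L)}-1},\qquad u=\frac{hL^\gamma}{\epsilon_L(0)-\mu_L}.
\end{equation}
Indeed, put $W=\exp\big(u\e^{\ii\phi}a^\dagger(0)-u\e^{-\ii\phi}a(0)\big)$. The quasi-particle operators $b(p)=Wa(p)W^*$ are $b(0)=a(0)-u\e^{\ii\phi}$ and $b(p)=a(p)$ for $p\neq0$. Up to a constant, $H_L$ equals $\sum_p(\epsilon_L(p)-\mu_L)b^\dagger(p)b(p)$. So $\omega_L$ is the Gibbs state for $h=0$, conjugated by $W$.

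Let $(g_p)$ be independent standard complex Gaussian variables, with density $\pi^{-1}\e^{-|g|^2}$, and define
\begin{equation}
\eta_p=\sqrt{n_p}\,g_p,\qquad \xi=\e^{\ii\phi}(\eta+ue_0).
\end{equation}
Since $\sum_pn_p<\infty$, these vectors lie in $\ell^2(\N^\nu)$ almost surely. Write
\[
\Omega_\xi=\e^{-\|\xi\|^2/2}\bigoplus_{j\geq0}\frac{\xi^{\otimes j}}{\sqrt{j!}}
\]
for the coherent vector in Fock space. We include the short proof of the following fact from \cite{Glauber,Sudarshan}.

\begin{lemma}\label{glauber}
For every bounded operator $A$ one has $\omega_L(A)=\E\langle\Omega_\xi,A\Omega_\xi\rangle$.
\end{lemma}
\begin{proof}
First let $u=0$. The component of $\Omega_\xi$ with occupation numbers $(m_p)$ is $\prod_p\e^{-|\xi_p|^2/2}\xi_p^{m_p}/\sqrt{m_p!}$. The phases of the $\xi_p$ are independent and uniform, so $\E|\Omega_\xi\rangle\langle\Omega_\xi|$ is diagonal in this basis. Its entries are
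\[
\prod_p\E\,\frac{\e^{-|\xi_p|^2}|\xi_p|^{2m_p}}{m_p!}=\prod_p\frac{n_p^{m_p}}{(1+n_p)^{m_p+1}},
\]
which are the Gibbs weights. For general $u$, conjugate by $W$. Up to a phase, $W$ maps $\Omega_{\e^{\ii\phi}\eta}$ to $\Omega_\xi$.
\end{proof}

\section{Condensation}

Throughout the paper we assume that
\begin{equation}\label{mu}
L^\alpha\big(\epsilon_L(0)-\mu_L\big)\to c>0,\qquad 0\leq\alpha\leq\alpha_*=\nu/2-\gamma .
\end{equation}
Note that $\alpha<\nu$. Put $\mu=\lim\mu_L$ and $z=\e^{\beta\mu}<1$. Condition (\ref{mu}) contains the three phases of \cite{LV}:
\begin{itemize}
\item the \emph{normal phase} $\alpha=0$, in which $\mu<-\nu\sigma^2$;
\item the \emph{critical phase} $0<\alpha<\alpha_*$, in which $\mu=-\nu\sigma^2$;
\item the \emph{condensed phase} $\alpha=\alpha_*$, in which again $\mu=-\nu\sigma^2$.
\end{itemize}
Since $u\sim(h/c)L^{\gamma+\alpha}$, the limit $\rho_0=\lim L^{-\nu}u^2$ is $h^2/c^2$ in the condensed phase and zero otherwise. With $\lambda=\pi\sqrt\beta$, define
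\begin{equation}
I_j(z)=\lambda^{-\nu}\int_{x_i>0}\!\mathrm{d}^\nu x\,\bigg(\frac{z\e^{-x^2}}{1-z\e^{-x^2}}\bigg)^{j},\qquad \zeta(z)=I_1(z)+I_2(z).
\end{equation}

\begin{lemma}\label{sums}
\begin{enumerate}[(i)]
\item For low $p$ one has $n_p=O(L^\alpha)$, and $n_p\sim L^\alpha/\beta c$ if $\alpha>0$. For high $p$ one has $n_p\leq(\e^{\beta\sigma^2}-1)^{-1}$.
\item Fix $k\in\N^\nu$ and bounded weights $w_p$ that equal $w$ whenever $\min_ip_i$ is large enough. Then
\[
L^{-\nu}\sum_pw_pn_p\to wI_1(z),\qquad L^{-\nu}\sum_{p\text{ high}}w_pn_pn_{p+k}\to wI_2(z).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By (\ref{spectrum}), $\epsilon_L(p)-\mu_L\sim cL^{-\alpha}$ for low $p$, whereas
\begin{equation}\label{gap}
\epsilon_L(p)-\mu_L\geq\sigma^2+(\pi/L)^2\sum_i(p_i-1)_+^2\qquad\text{for high }p.
\end{equation}
This proves (i). The low modes thus contribute $O(L^{\alpha-\nu})$ to the first expression in (ii). Write the normalised sums over high modes as integrals $\lambda^{-\nu}\int_{x_i>0}\mathrm{d}^\nu x$ of step functions, by putting $p_i=\lfloor Lx_i/\lambda\rfloor$. For fixed $x$, eventually $w_p=w$, and both $\beta\epsilon_L(p)$ and $\beta\epsilon_L(p+k)$ tend to $x^2$. By (\ref{gap}), for $L\geq2\lambda$ the integrands are bounded by a constant times $\exp\big(-\sum_i(x_i-1)_+^2\big)$. Dominated convergence gives (ii).
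\end{proof}

In particular, the mean particle number $M=u^2+\sum_pn_p=\E\|\xi\|^2$ satisfies
\begin{equation}\label{density}
L^{-\nu}M\to\rho_0+I_1(z),
\end{equation}
and the density $L^{-\nu}(u^2+n_0)$ of the lowest level tends to $\rho_0$.

\section{Field Fluctuations}

Put $A_k^+=(a(k)+a^\dagger(k))/\sqrt2$ and $A_k^-=\ii(a(k)-a^\dagger(k))/\sqrt2$. The following is Theorem~4.2 of \cite{LV}.

\begin{theorem}[Field Fluctuations]
Let $\epsilon_L(k_L)\to E<\infty$ and $F_L=L^{-\delta}\big(A^\pm_{k_L}-\omega_L(A^\pm_{k_L})\big)$. Then the limit (\ref{limit}) is
\begin{itemize}
\item $\exp\big(-\frac{t^2}4\coth\frac{\beta(E-\mu)}2\big)$, with $\delta=0$, if $E>\mu$;
\item $\exp(-t^2/2\beta c)$, with $\delta=\alpha/2$, if $E=\mu=-\nu\sigma^2$.
\end{itemize}
\end{theorem}
\begin{proof}
In the state $\Omega_\xi$, the fields $A_k^+$ and $A_k^-$ are Gaussian with variance $1/2$ and means $\sqrt2\re\xi_k$ and $-\sqrt2\im\xi_k$. Each of these means is itself Gaussian with variance $n_k$. Hence
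\[
\omega_L(\e^{\ii tF_L})=\exp\big(-t^2L^{-2\delta}(1+2n_{k_L})/4\big).
\]
If $E>\mu$, then $1+2n_{k_L}\to\coth(\beta(E-\mu)/2)$. If $E=\mu$, then $k_L$ is eventually low by (\ref{gap}), and Lemma \ref{sums}(i) applies.
\end{proof}

\section{Density Fluctuations}

For fixed $k\in\N^\nu$, the $k$-mode density and its fluctuation are
\begin{equation}
\begin{gathered}
N_k=\frac12\sum_p\big(a^\dagger(p)a(p+k)+a^\dagger(p+k)a(p)\big),\\
F_{L,\delta}(N_k)=L^{-\nu/2-\delta}\big(N_k-\omega_L(N_k)\big).
\end{gathered}
\end{equation}
We write $\varphi_k$ for the limit (\ref{limit}) with $F_L=F_{L,\delta}(N_k)$. The fluctuation is called \emph{normal} if the limit is non-trivial for $\delta=0$, and \emph{abnormal} if $\delta>0$ is needed.

The operator $N_k$ is the second quantisation $\mathrm{d}\Gamma(T_k)$ of the self-adjoint contraction
\[
T_ke_p=\tfrac12(e_{p+k}+e_{p-k}),\qquad\text{where } e_q=0\text{ for }q\notin\N^\nu.
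\]
To treat all $k$ together, put $\kappa=1$ if $k=0$ and $\kappa=1/2$ otherwise. Then $\|T_ke_0\|^2=\kappa^2$, and $\|T_ke_p\|^2=\kappa$ whenever $p-k\in\N^\nu$.

\subsection{Reduction to finitely many Gaussian variables}

Exponentials will be compared by means of
\begin{equation}\label{lip}
|\e^w-\e^{w'}|\leq|w-w'|\qquad\text{if }\re w\leq0\text{ and }\re w'\leq0.
\end{equation}
The first lemma is the usual central limit estimate for a Gaussian quadratic form.

\begin{lemma}\label{form}
Let $B$ be a self-adjoint contraction, let $Y=\langle\eta,B\eta\rangle-\E\langle\eta,B\eta\rangle$, and let $\bar n\geq n_p$ whenever $Be_p\neq0$. Then, for $s\in\R$,
\[
v:=\Var Y=\sum_{p,q}n_pn_q|B_{pq}|^2,\qquad \big|\E\e^{\ii sY}-\e^{-s^2v/2}\big|\leq|s|^3\bar nv .
\]
\end{lemma}
\begin{proof}
Suppose first that $B$ has finitely many non-zero entries. The eigenvalues $r_j$ of the Hermitian matrix $(\sqrt{n_p}B_{pq}\sqrt{n_q})$ satisfy $|r_j|\leq\bar n$. By unitary invariance, $Y$ has the distribution of $\sum_jr_j(|g_j|^2-1)$. So $v=\sum_jr_j^2$, which is the stated sum, and
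\[
\E\e^{\ii sY}=\exp\sum_jf(sr_j),\qquad f(x)=-\ii x-\log(1-\ii x).
\]
For real $x$ we have $\re f(x)\leq0$ and $|f'(x)+x|=x^2/|1-\ii x|\leq x^2$. Hence $|f(x)+x^2/2|\leq|x|^3$, and (\ref{lip}) gives the bound. A general $B$ is approximated by its compressions to finitely many modes. The forms converge in $L^2$, since they converge almost surely and are dominated by $\|\eta\|^2\in L^2$.
\end{proof}

The second lemma removes the operators from the problem.

\begin{lemma}\label{classical}
Let $T$ be a self-adjoint contraction, $Q=\langle\xi,T\xi\rangle$ and $V=\|T\xi\|^2$. Then $\omega_L(\mathrm{d}\Gamma(T))=\E Q$ and, for $s\in\R$,
\begin{equation}\label{key}
\Big|\omega_L\big(\e^{\ii s\,\mathrm{d}\Gamma(T)}\big)-\e^{-s^2\E V/2}\,\E\e^{\ii sQ}\Big|\leq|s|^3M+s^2\sqrt{n_0M}.
\end{equation}
\end{lemma}
\begin{proof}
The means agree because $\omega_L(a^\dagger(p)a(q))=\E\,\overline{\xi_p}\xi_q$. The unitary $\e^{\ii s\,\mathrm{d}\Gamma(T)}$ maps $\Omega_\xi$ to $\Omega_{\e^{\ii sT}\xi}$, so Lemma \ref{glauber} gives
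\[
\omega_L\big(\e^{\ii s\,\mathrm{d}\Gamma(T)}\big)=\E\exp\langle\xi,(\e^{\ii sT}-1)\xi\rangle .
\]
The exponent has non-positive real part. By Taylor's formula, it differs from $\ii sQ-s^2V/2$ by at most $|s|^3\|\xi\|^2$. By (\ref{lip}), the left side of (\ref{key}) is therefore at most
\[
|s|^3M+\tfrac12s^2\,\E|V-\E V|.
\]
Up to a constant, $V=\langle\eta,T^2\eta\rangle+2u\re\langle T^2e_0,\eta\rangle$. One term is even in $\eta$ and the other is odd, so they are uncorrelated. Lemma \ref{form} and $n_q\leq n_0$ give
\[
\Var V\leq n_0\sum_pn_p\|T^2e_p\|^2+2u^2n_0\|T^2e_0\|^2\leq2n_0M,
\]
and the Schwarz inequality completes the proof.
\end{proof}

We now take $T=T_k$. Put $X_p=\re(\overline{\eta_p}\eta_{p+k})-\E\re(\overline{\eta_p}\eta_{p+k})$. Expanding $Q=\sum_p\re(\overline{\xi_p}\xi_{p+k})$ gives
\begin{equation}\label{Q}
Q-\E Q=2\kappa u\re\eta_k+\sum_pX_p .
\end{equation}
Let $P=\{p\in\N^\nu:p+k\text{ is low}\}$, which is a subset of $\low$. The only part of (\ref{Q}) that needs individual attention is
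\begin{equation}\label{Z}
Z=2\kappa u\re\eta_k+\sum_{p\in P}X_p .
\end{equation}

\begin{lemma}\label{reduction}
Fix $k\in\N^\nu$, $\delta\geq0$ and $t\in\R$, and put $s=tL^{-\nu/2-\delta}$. In all phases,
\[
\omega_L\big(\e^{\ii tF_{L,\delta}(N_k)}\big)=\exp\Big(-\frac{t^2}2L^{-2\delta}\big(\kappa\zeta(z)+\kappa^2\rho_0\big)\Big)\,\E\e^{\ii sZ}+o(1).
\]
\end{lemma}
\begin{proof}
Since $M=O(L^\nu)$ and $n_0=O(L^\alpha)$, the right side of (\ref{key}) is $O(L^{(\alpha-\nu)/2})$, which tends to zero. Hence
\[
\omega_L\big(\e^{\ii tF_{L,\delta}(N_k)}\big)=\e^{-s^2\E V/2}\,\E\e^{\ii s(Q-\E Q)}+o(1).
\]
Here $\E V=\sum_pn_p\|T_ke_p\|^2+\kappa^2u^2$, so $L^{-\nu}\E V\to\kappa I_1(z)+\kappa^2\rho_0$ by Lemma \ref{sums}(ii).

Let $S=\low\cup\{k\}$, and split (\ref{Q}) as
\[
Q-\E Q=Z+R+Y,\qquad R=\sum_{p\in S\setminus P}X_p,\qquad Y=\sum_{p\notin S}X_p .
\]
The sum $R$ has at most $2^\nu+1$ terms, and in each of them $p+k$ is high. Since $\E|X_p|\leq2\sqrt{n_pn_{p+k}}$, we get $\E|sR|=O(L^{(\alpha-\nu)/2})$. By (\ref{lip}), $R$ may be dropped.

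If $p\notin S$, then $p+k\notin S$. So $Y$ is the centred quadratic form of the compression of $T_k$ to the modes outside $S$. It is independent of $Z$, which involves only modes in $S$. By Lemmata \ref{sums} and \ref{form}, its variance $v$ satisfies
\[
L^{-\nu}v=\kappa L^{-\nu}\sum_{p\notin S}n_pn_{p+k}\to\kappa I_2(z).
\]
As the $n_p$ are bounded outside $S$, Lemma \ref{form} also gives $\E\e^{\ii sY}=\e^{-s^2v/2}+O(L^{-\nu/2})$. Multiplying the three factors $\e^{-s^2\E V/2}$, $\E\e^{\ii sY}$ and $\E\e^{\ii sZ}$ proves the lemma.
\end{proof}

It remains to compute $\E\e^{\ii sZ}$. For this we use the Gaussian integral
\begin{equation}\label{gauss}
\E\exp\big(w|g|^2+2\ii y\re g\big)=\frac1{1-w}\exp\Big(-\frac{y^2}{1-w}\Big),\qquad\re w\leq0,\ y\in\R .
\end{equation}

\subsection{Fluctuations with $k\notin\low$}

\begin{theorem}\label{high}
Let $k$ be high, and let $m$ be the number of indices $i$ with $k_i\geq2$. The density fluctuations are Gaussian and normal, with
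\begin{itemize}
\item $\varphi_k(t)=\exp(-t^2\zeta(z)/4)$ in the normal and critical phases;
\item $\varphi_k(t)=\exp\big(-\frac{t^2}8\big(2\zeta(z)+\rho_0\coth(\beta m\sigma^2/2)\big)\big)$ in the condensed phase.
\end{itemize}
\end{theorem}
\begin{proof}
Here $P$ is empty and $\kappa=1/2$, so $\E\e^{\ii sZ}=\exp(-s^2u^2n_k/4)$. As $n_k$ is bounded, Lemma \ref{reduction} with $\delta=0$ gives
\[
\omega_L\big(\e^{\ii tF_{L,0}(N_k)}\big)=\exp\Big(-\frac{t^2}8\big(2\zeta(z)+\rho_0(1+2n_k)\big)\Big)+o(1).
\]
Outside the condensed phase $\rho_0=0$. In the condensed phase $\epsilon_L(k)-\mu_L\to m\sigma^2$ by (\ref{spectrum}), so $1+2n_k\to\coth(\beta m\sigma^2/2)$.
\end{proof}

This is Theorem 5.6 of \cite{LV}, where $\nu$ is printed in place of $m$. That value is correct exactly when all $k_i\geq2$, for instance when $\nu=1$. Otherwise each component $k_i\in\{0,1\}$ lowers the limiting energy of the mode $k$ by $\sigma^2$.

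\subsection{Fluctuations with $k\in\low$}

For low $k$ define
\begin{align*}
D_0(t)&=1-\frac{\ii t}{\beta c},& G_0(t)&=\bigg(\frac{\e^{-\ii t/\beta c}}{D_0(t)}\bigg)^{2^\nu},\\
D_k(t)&=1+\Big(\frac t{2\beta c}\Big)^2,& G_k(t)&=\bigg(\frac1{D_k(t)}\bigg)^{2^{\nu-k^2}}\qquad(k\neq0),
\end{align*}
where $k^2=\sum_ik_i^2$. Three exponents compete:
\[
\delta_0=0,\qquad\delta_1=\alpha-\nu/2,\qquad\delta_2=\gamma+3\alpha/2-\nu/2 .
\]
They come from the high modes, from the sum in (\ref{Z}), and from the linear term in (\ref{Z}), respectively.

\begin{theorem}\label{lowthm}
Let $k$ be low and $\delta=\max(\delta_0,\delta_1,\delta_2)$. Put $\theta_j=1$ if $\delta_j=\delta$, and $\theta_j=0$ otherwise. Then
\begin{equation}\label{master}
\varphi_k(t)=\exp\Big(-\theta_0\frac{\kappa\zeta(z)t^2}2\Big)\;G_k(\theta_1t)\;\exp\Big(-\theta_2\frac{\kappa^2h^2t^2}{\beta c^3D_k(\theta_1t)}\Big).
\end{equation}
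In particular, the density fluctuations are
\begin{enumerate}[(1)]
\item Gaussian and normal if $\alpha<\nu/2$ and $3\alpha+2\gamma<\nu$, which includes the normal phase:
\[
\varphi_k(t)=\exp(-\kappa\zeta(z)t^2/2);
\]
\item non-Gaussian and normal if $\alpha=\nu/2$ and $\alpha+2\gamma<0$:
\[
\varphi_k(t)=\exp(-\kappa\zeta(z)t^2/2)\,G_k(t);
\]
\item non-Gaussian and abnormal, with $\delta=\alpha-\nu/2$, if $\alpha>\nu/2$ and $\alpha+2\gamma<0$:
\[
\varphi_k(t)=G_k(t);
\]
\item Gaussian and abnormal, with $\delta=\gamma+3\alpha/2-\nu/2$, if $3\alpha+2\gamma>\nu$ and $\alpha+2\gamma>0$, which includes the condensed phase:
\[
\varphi_k(t)=\exp(-\kappa^2h^2t^2/\beta c^3).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
If $\rho_0>0$, then $\delta\geq\delta_2=\alpha/2>0$. So the exponential in Lemma \ref{reduction} always tends to the first factor of (\ref{master}).

By Lemma \ref{sums}(i) and $u\sim(h/c)L^{\gamma+\alpha}$, the coefficients of $sZ$ converge:
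\begin{align*}
s\sqrt{n_pn_{p+k}}&\to\tau:=\theta_1t/\beta c\qquad(p\in P),\\
s\kappa u\sqrt{n_k}&\to y:=\theta_2\kappa ht/\sqrt{\beta c^3}.
\end{align*}
In the normal phase both limits are zero. Hence $sZ$ converges pointwise to
\[
2y\re g_k+\tau\sum_{p\in P}\big(\re(\overline{g_p}g_{p+k})-\E\re(\overline{g_p}g_{p+k})\big),
\]
and we may pass to the limit in $\E\e^{\ii sZ}$.

The set $P$ has $2^{\nu-k^2}$ elements, and the sets $\{p,p+k\}$ with $p\in P$ are disjoint. The expectation therefore factorises over $P$, with the linear term in the factor $p=0$. For $k=0$, each factor is $\e^{-\ii\tau}$ times an integral (\ref{gauss}) with $w=\ii\tau$. For $k\neq0$, averaging over $g_p$ turns $\exp(\ii\tau\re(\overline{g_p}g_{p+k}))$ into $\exp(-\tau^2|g_{p+k}|^2/4)$, which leaves an integral (\ref{gauss}) with $w=-\tau^2/4$. In both cases $1-w=D_k(\theta_1t)$, and the product is
\[
G_k(\theta_1t)\exp\big(-y^2/D_k(\theta_1t)\big).
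\]
This proves (\ref{master}). The four regions are those in which $(\theta_0,\theta_1,\theta_2)$ equals $(1,0,0)$, $(1,1,0)$, $(0,1,0)$ and $(0,0,1)$.
\end{proof}

For $k\neq0$, items (1)--(4) are Theorems 5.7 and 5.8 of \cite{LV}. For $k=0$ they are Theorem 5.9, except that item (4) is printed there as $\exp(-h^2t^2/4\beta c^3)$. The factor $1/4$ is $\kappa^2$, and it belongs only to $k\neq0$. As a check, the exact variance of $N_0$ is $\sum_pn_p(n_p+1)+u^2(2n_0+1)$. In region (4) this is asymptotic to $2h^2L^{2\gamma+3\alpha}/\beta c^3$, in agreement with our value.

\subsection{Quasi-particle fluctuations}

Let $N_k'$ be obtained from $N_k$ by replacing $a$ with $b$. The following contains Theorems 5.3 and 5.5 of \cite{LV}.

\begin{theorem}
The fluctuations $F_{L,\delta}(N_k')$ are
\begin{itemize}
\item Gaussian and normal, with limit $\exp(-\kappa\zeta(z)t^2/2)$, if $k$ is high or $\alpha<\nu/2$;
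\item non-Gaussian and normal, with limit $\exp(-\kappa\zeta(z)t^2/2)\,G_k(t)$, if $k$ is low and $\alpha=\nu/2$;
\item non-Gaussian and abnormal, with $\delta=\alpha-\nu/2$ and limit $G_k(t)$, if $k$ is low and $\alpha>\nu/2$.
\end{itemize}
\end{theorem}
\begin{proof}
Since $N_k'=WN_kW^*$, its distribution in $\omega_L$ is that of $N_k$ in the state with the same $n_p$ and with $u=0$. The preceding proofs apply with $u=\rho_0=y=0$ and with the exponent $\delta_2$ omitted.
\end{proof}

\section{Concluding Remarks}

Lemma \ref{classical} takes the place of the diagrams and commutator series of \cite{LV}. It holds for every real $s$, so no convergence of a cumulant series has to be checked, and it makes no use of the boundary conditions. The attractive walls enter only through Lemma \ref{sums}: finitely many occupation numbers grow like $L^\alpha$, and the others stay bounded.

Formula (\ref{master}) also covers the parameters left out of regions (1)--(4). On the segment $3\alpha+2\gamma=\nu$, $\alpha<\nu/2$, the two Gaussian variances add. On the segment $\alpha+2\gamma=0$, $\alpha\geq\nu/2$, the linear and quadratic terms of $Z$ have the same size. They remain dependent in the limit, which accounts for the denominator $D_k$ in (\ref{master}).

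Finally, \cite{LV} asks about the thermodynamic limit at fixed density. Suppose that $\mu_L$ is determined by $L^{-\nu}M=\rho$, and put $\rho_c=I_1(\e^{-\beta\nu\sigma^2})$. As $M$ increases with $\mu_L$, comparison with (\ref{density}) shows that (\ref{mu}) holds with $\alpha=0$ if $0<\rho<\rho_c$, and with $\alpha=\alpha_*$ and $c=h/\sqrt{\rho-\rho_c}$ if $\rho>\rho_c$. The theorems above therefore apply at these densities. The case $\rho=\rho_c$ depends on the finite size corrections to (\ref{density}) and is not treated here.

\end{document}
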